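\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\Jv}{\mathbf{J}}
\newcommand{\PJ}{\mathcal{P}_J}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{\bf Optimally localized Skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine how much of the shape of a classical Skyrmion can survive in a
rigid body state whose spins do not exceed $J$. For every Skyrmion whose
baryon density has discrete symmetry, and every finite set of multipoles
that fixes its orientation up to a finite group, the greatest fraction
retained is $1-\Lambda/(J+\frac32+\gamma)^2+o(J^{-3})$. Here $\Lambda$ is a
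Dirichlet eigenvalue and $\gamma$ is an explicit logarithmic integral.
Neither depends on the isospin or on the Finkelstein--Rubinstein signs. For
the cubic $B=4$ Skyrmion with isospin zero, $\Lambda=10\pi^2/3$, and at large
$J$ the optimal state is unique and cubically symmetric. We also solve the
cubically symmetric problem exactly for $J\le8$. This raises the retained
fraction from the value $0.46$ of Manko and Manton to $0.71$, and gives a
state that retains $0.57$ with less energy than theirs.
\end{abstract}

\section{Introduction}

A deformed body in a state of definite angular momentum shows little of its
shape. To hold it near one orientation, several members of its rotational
band have to be superposed, and each further member costs energy. It is
natural to ask how much of the shape can be recovered when the band is
available only up to some spin $J$.

In the Skyrme model \cite{Skyrme} this question is precise, because the
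intrinsic shapes are classical solutions. Those with baryon numbers $B=3,4$
and $7$ have tetrahedral, cubic and icosahedral symmetry \cite{BS}. Their
rigid body states are restricted by the Finkelstein--Rubinstein (FR)
constraints \cite{FR,Krusch}, and Irwin found that the lowest states have
spherical or nearly spherical densities \cite{Irwin}. Manko and Manton
proposed to restore the shape by combining a few spins \cite{MM}. Their best
cubically symmetric combination of the $j=0$ and $j=4$ states of the $B=4$
Skyrmion retains a fraction $0.46$ of the leading cubic harmonic. They later
found a spin $\frac72$ state of the $B=7$ Skyrmion which retains $0.23$ of the
leading icosahedral harmonic \cite{MM7}. These calculations concern
particular states, and do not show what is possible at a general cutoff.

Related problems have been solved elsewhere. Optimal truncated states are
used in aligning linear molecules \cite{Sugny}. On the full rotation group,
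the exact optimum is known from the transmission of reference frames
\cite{Bagan,Chiribella,Hayashi}, where the cost of a rotation through $t$ is
$\sin^2\frac t2$ (see also \cite{LQ}). These solutions rely on a reduction to
one variable. For a polyhedral body the cost depends on the axis as well as
the angle and has many equivalent minima, so this reduction is lost. For a
general polynomial cost on a sphere, de Klerk and Laurent proved an error
bound of order $J^{-2}$, and showed that this order is sharp for linear costs
\cite{dKL}.

There is also a classical theory in flat space. The extreme eigenvalues of a
truncated convolution operator are given to leading order by a Dirichlet
problem \cite{KMS,Widom63}. In one dimension Widom found the next term, which
involves an integral of the logarithm of the cost \cite{Widom58}. In
probability theory the same kind of correction appears as a shift of the
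boundary by the mean overshoot of a random walk \cite{Siegmund,GM}.

Our aim is to obtain such a two--term law for Skyrmions. The leading term is
what the flat theory suggests, and our argument for it is an adaptation of a
standard one. The main new result is the second term, for a direction
dependent cost on $SU(2)$ with several minima, in every FR sector. It comes
from the few spins nearest to the cutoff, and it depends on the behaviour of
the density under large rotations as well as small ones.

Section 2 reviews rigid body quantization and states the result. In Sections
3 and 4 we study wave packets and their components near the cutoff. Section 5
solves the resulting boundary layer problem, and Section 6 completes the
proof. Section 7 treats the Platonic Skyrmions, Section 8 gives exact results
for $B=4$, and Section 9 contains our conclusions.

\section{Rigid body states}

Let $A\in SU(2)$ be the orientation of the Skyrmion and $D(A)$ the associated
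rotation matrix. The measures $dA$ on $SU(2)$ and $d\n$ on $S^2$ have total
mass one. We write $E(\x)=\exp(\frac i2\x\cdot\boldsymbol\tau)$, so that the
Wigner matrices satisfy $D^j(E(\x))=\exp(i\x\cdot\Jv)$. Let $\PJ$ be the span
of the Wigner functions with $j=J,J-1,\dots$, and $P$ the orthogonal
projection on it. For baryon number $B$ we take $2J\equiv B$ mod $2$.

A state of isospin $I$ is a square matrix $\Psi(A)$ of size $2I+1$. Its rows
and columns are labelled by the body--fixed and space--fixed isospin
components, and $|\Psi|^2=\Tr\,\Psi^\dagger\Psi$. Let $K_0\subset SU(2)$ be
the group of rotations that can be undone by an isorotation. The FR
constraints say that the columns of $\Psi$ lie in a subspace $W$, and that
\be
\Psi(Ak)=\sigma(k^{-1})\Psi(A)\,,\qquad k\in K_0\,. \label{FR}
\ee
Here $\sigma$ is a unitary representation of $K_0$ on $W$ with
$\sigma(-1)=(-1)^B$, extended by zero on $W^\perp$. The isospin is allowed if
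$W\ne0$. We need nothing else about $\sigma$.

If $\cB$ is the classical baryon density, a normalized state has the density
\cite{Irwin,MM}
\be
\rho_\Psi(\x)=\int\cB(D(A)^{-1}\x)\,|\Psi(A)|^2\,dA\,.
\ee
Choose any set of multipoles with $1\le l\le L$, and let $b$ be the
corresponding part of $\cB$, normalized in $L^2(\mathbb R^3)$. Write
$b_A(\x)=b(D(A)^{-1}\x)$. The fraction of these multipoles retained by $\Psi$
is
\be
\eta(\Psi)=\frac{\la b,\rho_\Psi\ra}{\la b,\cB\ra}
=1-\int V\,|\Psi|^2\,dA\,,\qquad V(A)=1-\la b,b_A\ra\,. \label{eta}
\ee
For $B=4$ and $l=4$ this is the quantity maximized in \cite{MM}. Let $\eta_J$
be its maximum over all states obeying (\ref{FR}) with entries in $\PJ$.

Note that $V=|F|^2$, where $F(A)=(b_A-b)/\sqrt2$ takes values in a
finite--dimensional space. The zeros of $V$ form a group $K\supset K_0$, and
$V$ is invariant under $K$ on both sides. We assume that $K$ is finite. If
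$\cB$ has discrete symmetry, this holds once enough multipoles are included.

For rotations about an axis $\n$ we have
$b_{E(t\n)}=\sum_{m=-L}^Le^{imt}b_m(\n)$, with mutually orthogonal $b_m$. Put
$p_m(\n)=\|b_m(\n)\|^2$. As $b$ is real, $p_{-m}=p_m$, and so
\be
V(E(t\n))=\sum_{m=1}^Lp_m(\n)\,|e^{imt}-1|^2\,. \label{Vp}
\ee
Hence $V(E(\x))=Q(\x)+O(|\x|^4)$, where $Q$ is the quadratic form with
$Q(\n)=\sum_{m\ge1}m^2p_m(\n)$. It is positive definite because $K$ is
finite. Thus $V(A)$ lies between two positive multiples of the squared
distance from $A$ to $K$.

Let $\Lambda<\Lambda'$ be the two lowest Dirichlet eigenvalues of
$-Q(\partial)$ on the unit ball $\Omega\subset\mathbb R^3$. Let $u$ be the
positive ground state, with $\frac1{4\pi}\int_\Omega u^2=1$, and put
$w=-\partial_ru$ on the unit sphere. Multiplying the equation for $u(\xi)$ by
$\xi\cdot\nabla u$ and integrating gives Rellich's identity,
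$\int Qw^2\,d\n=2\Lambda$. We define
\be
\gamma(\n)=-\frac1{8\pi}\int_0^{2\pi}
\log\left(\frac{V(E(t\n))}{4Q(\n)\sin^2\frac t2}\right)
\frac{dt}{\sin^2\frac t2} \label{gn}
\ee
and its weighted average
\be
\gamma=\frac1{2\Lambda}\int\gamma(\n)\,Q(\n)\,w(\n)^2\,d\n\,. \label{gamma}
\ee

Our main result is the following. {\it For every allowed isospin, as
$J\to\infty$,
\be
\eta_J=1-\frac{\Lambda}{(J+\frac32+\gamma)^2}+o(J^{-3})\,, \label{main}
\ee
and $0\le\gamma\le\frac12(L-1)$. The expansion (\ref{main}) is attained by
states whose density is exactly invariant under $K_0$. If $I=0$ and $K=K_0$,
then for all large $J$ the optimal state is unique up to a phase, and it
satisfies $\Psi(kA)=\Psi(Ak)$ for all $k\in K$.}

Until the end of Section 6 we work with scalar functions of parity
$R(-A)=(-1)^{2J}R(A)$, without imposing (\ref{FR}). We put
\be
N=J+\tfrac32\,,\qquad\lambda=\Lambda/N^2\,,\qquad\nu=\tfrac12|K|\,.
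\ee
The spin $j$ component of $R$ is $R_j$, and its right translate is
$R^k(A)=R(Ak)$. When listing translates, we take one $k$ from each of the
$\nu$ pairs $\pm k$ in $K$. Limits refer to $J\to\infty$, and errors in
functions are measured in the $L^2$ norm.

\section{Wave packets}

For even functions the Haar measure is $\mu(\x)\,d^3x/8\pi^2$ on $|\x|<\pi$,
where $\mu=4\sin^2(\frac12|\x|)/|\x|^2$. Let $\zeta$ be a smooth radial
cutoff, equal to one near the origin. For a smooth, compactly supported
function $f(\xi)=\int\hat f(\x)e^{-i\x\cdot\xi}\,d^3x$, define
\be
\Phi[f](E(\x))=4\pi^2N^{3/2}\,\frac{\zeta(\x)}{\mu(\x)}\,\hat f(N\x)
\qquad(|\x|<\pi)\,,
\ee
and extend by parity. We take the support of $\zeta$ so small that the $\nu$
translates have disjoint supports.

In these coordinates the Casimir $\Jv^2$ is $-\nabla^2$ plus terms
$O(|\x|^2)\partial^2$ and $O(|\x|)\partial$. Since $\hat f$ is a Schwartz
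function, rescaling $\x$ gives
\begin{align}
\la\Phi[f],\Phi[g]\ra&\to\frac1{4\pi}\int\bar fg\,, \label{P1}\\
N^{-2}\Jv^2\,\Phi[f]&=\Phi[\,|\xi|^2f\,]+O(N^{-2})\,, \label{P2}\\
N^2V\,\Phi[f]&=\Phi[-Q(\partial)f]+O(N^{-2})\,. \label{P3}
\end{align}
The analogue of (\ref{P2}) holds for every power of $N^{-2}\Jv^2$. So the
moments of this operator in $\Phi[f]$ tend to those of $|\xi|^2$ in the
measure $|f|^2d^3\xi/4\pi$. The limiting distribution has compact support and
no atoms, and therefore
\be
\|P\Phi[f]\|^2\to\frac1{4\pi}\int_\Omega|f|^2\,. \label{P4}
\ee

The spin components of a packet are expressed by Weyl's functional calculus
\cite{Anderson}. In the spin $j$ representation put
\be
f(\Jv/N)=\int\hat f(\x)\,e^{-i\x\cdot\Jv/N}d^3x\,,\qquad
Z_j[f](A)=\Tr\big(f(\Jv/N)D^j(A)\big)\,.
\ee
The norm of $Z_j[f]$ is at most $\int|\hat f|$. By the Peter--Weyl formula,
\be
\Phi[f]_j=(j+\tfrac12)N^{-3/2}Z_j[f]+O(N^{-\infty}) \label{P5}
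\ee
uniformly for $j\le2N$ with $J-j$ an integer. For complex $\x$ the norm of
$e^{-i\x\cdot\Jv/N}$ is at most $e^{j|\mathrm{Im}\,\x|/N}$. By the
Paley--Wiener theorem its Fourier transform is supported in $|\xi|\le j/N$.
Hence $Z_j[f]=0$ if $j\le J$ and $f$ vanishes on $\Omega$.

Now extend $u$ to a smooth, compactly supported, $K$--invariant function on
$\mathbb R^3$, and put $\Phi=\Phi[u]$. The function $(Q(\partial)+\Lambda)u$
vanishes on $\Omega$, so (\ref{P3}) and (\ref{P5}) give
\be
P(V-\lambda)\Phi=O(N^{-4})\,. \label{bulk}
\ee
We may write $u=\frac12(1-|\xi|^2)w$ with $w$ smooth, and on the unit sphere
this is the function $w$ of Section 2. Applying (\ref{P2}) and (\ref{P5}) to
$w$, we find for each fixed integer $s$ that
\be
\Phi_j=N^{-3/2}\,s\,Z_j[w]+O(N^{-2})\,,\qquad j=J+1-s\,. \label{edge}
\ee
Also, the $\nu$ translates of $P\Phi$ are orthonormal in the limit. Indeed, if
$f$ is supported inside $\Omega$, then (\ref{P1}) and (\ref{P4}) give
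$\|P\Phi-\Phi[f]\|^2\to\frac1{4\pi}\int_\Omega|u-f|^2$. This can be made
arbitrarily small, and the translates of $\Phi[f]$ do not overlap.

Next we show that any sequence of unit vectors $R\in\PJ$ satisfies
\begin{align}
\liminf N^2\la R,VR\ra&\ge\Lambda\,, \label{gap1}\\
\liminf N^2\la R,VR\ra&\ge\Lambda'\qquad
\text{if $\la\Phi^k,R\ra\to0$ for all $k$}\,. \label{gap2}
\end{align}
We may pass to a subsequence on which $N^2\la R,VR\ra$ has a finite limit.
Consider the functions $(4\pi^2N^{3/2})^{-1}R(E(\x/N)k^{-1})$ on
$\mathbb R^3$. They are uniformly bounded, since
$|R|^2\le\dim\PJ=O(N^3)$, and their Fourier transforms are supported in
$\Omega$. By Bernstein's inequality a further subsequence converges boundedly
and locally uniformly. The limits are of the form $\hat f_k$, with $f_k$
supported in $\overline\Omega$.

The mass of $|R|^2$ at distance more than $M/N$ from $K$ is $O(M^{-2})$,
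uniformly in $J$, so no mass is lost in the limit. Together with Fatou's lemma
this gives
\be
\sum_k\frac1{4\pi}\int|f_k|^2=1\,,\qquad
\sum_k\frac1{4\pi}\int Q_{ab}\,\partial_a\bar f_k\,\partial_bf_k
\le\lim N^2\la R,VR\ra\,.
\ee
Each $f_k$ is in $H^1(\mathbb R^3)$ and vanishes outside the ball, so it lies
in $H^1_0(\Omega)$. Finally $\la\Phi^k,R\ra\to\frac1{4\pi}\int uf_k$ by
dominated convergence. The variational principle for the Dirichlet problem
now gives (\ref{gap1}) and (\ref{gap2}).

\section{States near the cutoff}

We label spins by $j=J+1-s$, so that $\PJ$ corresponds to $s\ge1$. For
$R\in\PJ$ let $\|R\|_S$ be the norm of its $S$ highest spin components.
Although $V$ has zeros, it controls these components:
\be
\|R\|_S\le C_S\,\|FR\|\qquad(R\in\PJ)\,, \label{trace}
\ee
with $C_S$ independent of $J$.

To see this, write $A=a_0+i\av\cdot\boldsymbol\tau$. Multiplication by
$a_\alpha$ is a sum of parts $a_\alpha^\pm$ which change the spin by
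$\pm\frac12$. If $f$ has spin $j$ and unit norm, then
$$
\sum_{\alpha=0}^3\|a_\alpha f\|^2=1\,,\qquad
\sum_{\alpha=0}^3\la a_\alpha f,\Jv^2a_\alpha f\ra=j(j+1)+\tfrac34\,,
$$
from which $\sum_\alpha\|a_\alpha^+f\|^2=(j+1)/(2j+1)>\frac12$. By the
Gegenbauer recurrence, $a_0^+$ takes a normalized hyperspherical harmonic
$Y_{2j,q,m}$ to
$$
\frac12\left(1-\frac{q(q+1)}{(2j+1)(2j+2)}\right)^{1/2}Y_{2j+1,q,m}\,.
$$
So $\|a_0^+f\|\le\frac12$, and therefore $\|\av^+f\|\ge\frac12$. Since
$(\av R)_{j+1/2}=\av^+R_j+\av^-R_{j+1}$, we obtain
\be
\tfrac12\|R_j\|\le\|(\av R)_{j+1/2}\|+\|R_{j+1}\|\,.
\ee
Working down from $j=J$ gives $\|R\|_S\le C_S'\|\av R\|_S$, where the cutoff
for $\av R$ is $J+\frac12$. The same holds for vector--valued $R$, and with
$\av(Ak)$ in place of $\av(A)$. We apply it once for each of the $\nu$ values
of $k$. The product $\prod_k|\av(Ak)|^2$ vanishes quadratically on $K$, so it
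is at most a constant times $V$. This proves (\ref{trace}).

The components near the cutoff can be described by functions on $S^2$, using
spin coherent states \cite{Lieb}. Let $|j,m;\n\ra$ be the eigenvector of
$\n\cdot\Jv$ with eigenvalue $m$, and $|\n\ra=|j,j;\n\ra$. If
$R_j=\Tr(XD^j)$, we define the {\it symbol} of $R$ at level $s$ by
\be
r_s(\n)=\la\n|X|\n\ra\,.
\ee
By Schur orthogonality, for every $m$,
\be
\big\la\Tr(XD^j),\Tr(YD^j)\big\ra=\frac{\Tr\,X^\dagger Y}{2j+1}
=\int\la j,m;\n|X^\dagger Y|j,m;\n\ra\,d\n\,. \label{Schur}
\ee
In particular $\|r_s\|\le\|R_j\|$. We need three more properties of symbols,
each at fixed $s$.

First, in the state $|\n\ra$ the mean of $\Jv/N$ tends to $\n$ and its
variance tends to zero. So $(f(\Jv/N)-f(\n))|\n\ra\to0$ uniformly in $\n$.
Thus the symbol of $Z_j[f]$ tends to $f(\n)$, and by (\ref{Schur})
\be
\la R,Z_j[f]\ra=\int\bar r_s\,f\,d\n+o(1)\|R_j\|\,, \label{pair}
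\ee
uniformly in $R$.

Second, right translation by $k$ replaces $X$ by $D^j(k)X$. If $k\ne\pm1$,
then $\la\n|D^j(k)|\n\ra\to0$ for all $\n$ off the axis of $k$. So the symbol
of the translate $Z_j[f]^k$ tends to zero in $L^2(S^2)$.

Third, let $G$ be a fixed function with integer spins at most $L$, and write
$G(E(t\n))=\sum_mG_m(\n)e^{imt}$. Then the symbol of $GR$ at level $s$ is
\be
\sum_{|m|\le L}G_m\,r_{s+m}+o(1)\sum_{|m|\le L}\|R_{j-m}\|\,, \label{prod}
\ee
uniformly in $R$. It suffices to take $G=\Tr(HD^l)$. The spin $j+m$ part of
$G\,\Tr(XD^j)$ has as its symbol the expectation value of $H\otimes X$ in the
coupled coherent state
$$
\sum_{q=0}^{l-m}C_q\,|l,m+q;\n\ra\otimes|j,j-q;\n\ra\,.
$$
The first Clebsch--Gordan coefficient here satisfies
$$
C_0^2=\frac{(2j)!\,(2j+2m+1)!}{(2j+m-l)!\,(2j+m+l+1)!}\to1\,,
$$
so the others tend to zero. The diagonal term with $q=0$ is
$C_0^2\,G_m(\n)\la\n|X|\n\ra$. By (\ref{Schur}), all other terms are $o(1)$
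times the norm of $\Tr(XD^j)$. Collecting the contributions to one level gives
(\ref{prod}).

\section{The boundary layer}

By (\ref{Vp}) and (\ref{prod}), multiplication by $V$ acts on symbols as a
difference operator in $s$, separately for each $\n$:
\be
(Vr)_s=\sum_{m=1}^Lp_m(\n)\,(2r_s-r_{s+m}-r_{s-m})\,.
\ee
The associated forms are
\be
\cE_\n(r,y)=\sum_{m=1}^Lp_m\sum_{s\in\mathbb Z}
(\bar r_{s+m}-\bar r_s)(y_{s+m}-y_s)\,,\qquad
\cE(r,y)=\int\cE_\n(r,y)\,d\n\,.
\ee
According to (\ref{edge}), the symbol of $N^{3/2}\Phi$ tends to the linear
sequence $\ell_s=sw$. We shall add to it a real correction $y$ with
\be
y_s=-sw\quad(s\le0)\,,\qquad y_s=0\quad(s>S)\,, \label{y}
\ee
so that $\ell+y$ vanishes beyond the cutoff. If $r_s=0$ for $s\le0$, then
$\cE_\n(r,y)$ is a finite sum, equal to $\sum_s\overline{(Vr)_s}\,y_s$.

We claim that for every $\delta>0$ there are an $S$ and smooth functions
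$y_1,\dots,y_S$ on $S^2$ such that
\be
0\le\cE(\ell+y,y)+2\Lambda\gamma\le\delta^2\,,\qquad
|\cE(r,y)|\le\delta\,\cE(r,r)^{1/2}\,, \label{layer}
\ee
for all sequences $r_s\in L^2(S^2)$ that vanish for $s\le0$.

The function $p_1$ is a polynomial in $\n$, with positive average by Schur's
lemma, so it is positive almost everywhere. Fix an $\n$ with $p_1>0$. By the
Fej\'er--Riesz theorem,
\be
V(E(t\n))=Q(\n)\,|1-z|^2\,|h(z)|^2\,,\qquad z=e^{it}\,, \label{FRiesz}
\ee
where $h=\sum h_qz^q$ is a real polynomial of degree less than $L$, with
$h(1)=1$ and no zeros in $|z|\le1$. On the unit circle
$p_1/Q\le|h|^2\le1$, by (\ref{Vp}).

Write $\log h=\sum c_qz^q$. As $\sum c_q=0$, we have
$\log|h|^2=-4\sum c_q\sin^2\frac{qt}2$. The integral of
$\sin^2\frac{qt}2/\sin^2\frac t2$ over a period is $2\pi q$, so (\ref{gn})
becomes
\be
\gamma(\n)=h'(1)=\sum_{h(z_i)=0}\frac1{1-z_i}\,. \label{hprime}
\ee
Each term has real part at most $\frac12$, and $\gamma(\n)\ge0$ because
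$|h|\le1$. This proves $0\le\gamma\le\frac12(L-1)$.

Define $\psi_s$ by $\psi_s=0$ for $s\le0$ and
\be
\sum_{s\ge1}\psi_sz^s=\frac z{(1-z)^2h(z)}\,.
\ee
Then $\psi_s-s$ tends to $h'(1)$ exponentially fast. By (\ref{FRiesz}) the
generating function of $V\psi$ is $-Qh(1/z)$. So $(V\psi)_s=0$ for $s\ge1$,
and for any $y$ of the form (\ref{y}),
\be
\cE_\n(\psi,y)=-Qw\sum_qqh_q=-Qw\,\gamma(\n)\,. \label{psiy}
\ee

Put $d=\ell+y-w\psi$. This vanishes for $s\le0$ and has square summable
differences. Since $V(\ell-w\psi)$ vanishes for $s\ge1$,
\be
\cE_\n(r,y)=\cE_\n(r,d) \label{ry}
\ee
whenever $r$ has finite support in $s\ge1$. Both sides are continuous in the
square sum norm of the differences $r_{s+1}-r_s$, and finite sequences with
zero sum are dense in that norm. Thus (\ref{ry}) holds for all $r$ vanishing
for $s\le0$ with $\cE_\n(r,r)<\infty$. Taking $r=d$ and using (\ref{psiy}), we
get
\be
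\cE_\n(\ell+y,y)=-Qw^2\gamma(\n)+\cE_\n(d,d)\,. \label{square}
\ee
By (\ref{gamma}) and the Cauchy--Schwarz inequality, both parts of
(\ref{layer}) follow if $\cE(d,d)\le\delta^2$.

To arrange this, take $y_s=w(\psi_s-s)(1-s/S)$ for $1\le s\le S$ on the set
where $p_1\ge\epsilon$. On this set $1/h$ is uniformly bounded in a fixed disc
of radius greater than one, so $\cE_\n(d,d)=O(1/S)$ uniformly. Elsewhere take
$y_s=0$ for $s\ge1$. There (\ref{square}) bounds $\cE_\n(d,d)$ independently
of $\epsilon$ and $S$. Choosing $\epsilon$ small and then $S$ large makes
$\cE(d,d)<\delta^2$. By (\ref{square}), $\cE(d,d)$ is continuous in
$y_1,\dots,y_S\in L^2(S^2)$, so these functions can be replaced by smooth
ones. This proves the claim.

\section{Optimal states}

Fix $\delta$ and $y$ as in (\ref{layer}), and extend $y_1,\dots,y_S$ to smooth,
compactly supported functions on $\mathbb R^3$. Our trial function is
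\be
\chi=P\Phi+N^{-3/2}\sum_{s=1}^SZ_{J+1-s}[y_s]\ \in\PJ\,.
\ee
For $R\in\PJ$, equation (\ref{bulk}) and the estimate
$\chi-P\Phi=O(N^{-3/2})$ give
$$
\la R,(V-\lambda)\chi\ra=\la VR,\chi-\Phi\ra+O(N^{-7/2})\|R\|\,.
$$
Only the levels $1-L\le s\le S$ contribute on the right. By (\ref{edge}) and
(\ref{y}), the components of $\chi-\Phi$ at these levels are
$N^{-3/2}Z_j[y_s]+O(N^{-2})$. So by (\ref{pair}) and (\ref{prod}),
\be
\la R,(V-\lambda)\chi\ra=N^{-3/2}\Big(\cE(r,y)+o(1)\|R\|_{S+L}\Big)
+O(N^{-7/2})\|R\|\,, \label{key}
\ee
where $r$ is the symbol of $R$. We use this formula twice.

First take $R=\chi^k$, for which $\|R\|_{S+L}=O(N^{-3/2})$. By Section 4,
$N^{3/2}r$ tends to $\ell+y$ if $k=1$, and to zero if $k\ne\pm1$. As $V$ is
invariant under $K$,
\be
\la\chi^k,(V-\lambda)\chi^{k'}\ra
=N^{-3}\big(\cE(\ell+y,y)\,\delta_{kk'}+o(1)\big)\,. \label{matrix}
\ee
We also have $\la\chi^k,\chi^{k'}\ra\to\delta_{kk'}$, from Section 3.

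Second, we show that uniformly for $R\in\PJ$,
\be
|\la R,(V-\lambda)\chi^k\ra|\le(\delta+o(1))\,N^{-3/2}\,\|FR\|\,.
\label{resid}
\ee
By invariance we may take $k=1$. Consider any sequence with $\|FR\|=1$. Then
$\|R\|=O(N)$ by (\ref{gap1}), and the component at each fixed level is bounded
by (\ref{trace}). So both errors in (\ref{key}) are $o(N^{-3/2})$. Along a
subsequence, the symbols at every level converge weakly in $L^2(S^2)$ to
limits $r_s^*$. By (\ref{prod}), the symbol of $FR$ at level $s$ then
converges weakly to
$$
\frac1{\sqrt2}\sum_{|m|\le L}b_m(\n)\,(r^*_{s+m}-r^*_s)\,.
$$
The squared norms of these limits add up to $\cE(r^*,r^*)$, because the $b_m$
are orthogonal. Neither taking symbols nor taking weak limits increases norms,
so $\cE(r^*,r^*)\le1$. Hence $\cE(r,y)\to\cE(r^*,y)$, which has modulus at
most $\delta$ by (\ref{layer}). Every sequence has such a subsequence, and
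(\ref{resid}) follows.

Let $\varepsilon_1\le\varepsilon_2\le\cdots$ be the eigenvalues of $PVP$ on
$\PJ$. Applying the min--max principle to the span of the $\chi^k$, with
(\ref{matrix}), (\ref{layer}) and (\ref{gap2}), we find
\be
\varepsilon_\nu\le\lambda-\frac{2\Lambda\gamma-\delta^2-o(1)}{N^3}\,,\qquad
\varepsilon_{\nu+1}\ge\frac{\Lambda'-o(1)}{N^2}\,. \label{upper}
\ee
For a lower bound on $\varepsilon_1$, split a unit vector $\Xi\in\PJ$ into a
part in this span and an orthogonal part $R$. For large $J$, (\ref{gap2})
gives $\la R,(V-\lambda)R\ra\ge c\|FR\|^2$ with
$c=\frac12(1-\Lambda/\Lambda')$. Then (\ref{matrix}) and (\ref{resid}) give
\begin{align}
\la\Xi,(V-\lambda)\Xi\ra
&\ge-\frac{2\Lambda\gamma+o(1)}{N^3}
-\frac{3\sqrt\nu\,\delta}{N^{3/2}}\|FR\|+c\|FR\|^2\nonumber\\
&\ge-\frac1{N^3}\Big(2\Lambda\gamma+\frac{9\nu\delta^2}{4c}+o(1)\Big)\,.
\end{align}
Since $\delta$ is arbitrary, we conclude that
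\be
\varepsilon_q=\frac\Lambda{N^2}-\frac{2\Lambda\gamma}{N^3}+o(N^{-3})
=\frac\Lambda{(N+\gamma)^2}+o(N^{-3})\,,\qquad1\le q\le\nu\,. \label{cluster}
\ee

It remains to impose the FR constraints. Applying the lower bound to each
entry of a state gives $1-\eta_J\ge\varepsilon_1$. For the converse, let $\cL$
be the span of the first $\nu$ eigenfunctions. Because of the gap in
(\ref{upper}), the projection on $\cL$ commutes with left and right
translations by $K$. On the span of the translates of $P\Phi$, the expectation
value of $V$ is $\lambda+o(N^{-2})<\varepsilon_{\nu+1}$, since
$P\Phi=\chi+O(N^{-3/2})$. So for large $J$ the projection maps this span
isomorphically onto $\cL$.

Consider the non--zero matrix function
\be
\Theta(A)=\sum_{k\in K_0}(P\Phi)(Ak)\,\sigma(k)\,.
\ee
It obeys (\ref{FR}). As $\Phi$ is invariant under conjugation by $K$, it also
obeys $\Theta(kA)=\Theta(A)\sigma(k^{-1})$. Projecting its entries on $\cL$
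and normalizing gives a state $\Psi$ with the same two properties. Its density
is $K_0$--invariant, and $1-\eta(\Psi)\le\varepsilon_\nu$. With
(\ref{cluster}), this proves (\ref{main}). Any non--zero column of $\Psi$ also
attains (\ref{main}), so the law is unchanged if the space--fixed isospin
component is prescribed.

Finally let $I=0$ and $K=K_0$. The only combinations of the translates of
$P\Phi$ that obey (\ref{FR}) are then the multiples of $\Theta$, so $\Psi$ is
the only allowed state in $\cL$. Both $PVP$ and the projection on $\cL$
preserve (\ref{FR}). Allowed states orthogonal to $\Psi$ are therefore
orthogonal to $\cL$, and have $\la V\ra\ge\varepsilon_{\nu+1}$. Thus $\Psi$ is
the unique optimum, and $\Psi(kA)=\Psi(Ak)$. This completes the proof.

\section{Platonic Skyrmions}

Suppose that $K_0$ is the tetrahedral, cubic or icosahedral group, and that
$b$ is a single non--zero multipole of degree $l$. Then $Q$ is isotropic, with
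$Q(\n)=\frac16l(l+1)$. So $u=\sqrt2\sin(\pi r)/r$ and $w$ is constant, and
(\ref{main}) becomes
\be
\eta_J=1-\frac{\pi^2\,l(l+1)}{6\,(J+\frac32+\gamma)^2}+o(J^{-3})\,,\qquad
\gamma=\int\gamma(\n)\,d\n\,. \label{platonic}
\ee
For $B=3,4,7$ the lowest multipoles permitted by symmetry have $l=3,4,6$,
giving $\Lambda=2\pi^2$, $\frac{10}3\pi^2$ and $7\pi^2$. In each case there is
only one invariant harmonic, so $\eta_J$ does not depend on the radial
profile. It is the same for the exact Skyrmion as for its rational map
approximation.

When $K=K_0$, the states of Section 6 also reproduce the whole density at the
best possible order. Assume that $\cB$ has two square integrable angular
derivatives, and let $\Pi$ denote averaging over $K$. Since $|\Psi|^2$ is left
invariant,
\be
\rho_\Psi-\cB=\int\Pi(\cB_A-\cB)\,|\Psi(A)|^2\,dA\,.
\ee
The function $\Pi(\cB_A-\cB)$ vanishes on $K$. So does its first derivative,
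because $K$ fixes no vector in $\mathbb R^3$. Its norm is therefore at most a
constant times $V(A)$, and $\|\rho_\Psi-\cB\|=O(J^{-2})$. Conversely, by
(\ref{eta}), every state with spins at most $J$ has
$\|\rho_\Psi-\cB\|\ge\la b,\cB\ra(1-\eta_J)$.

\section{$B=4$ case}

We take $I=0$, for which $\sigma$ is trivial \cite{Irwin}, and $l=4$. The
cubic tensor $\sum_a\mathbf e_a^{\otimes4}$ has parts of spins $0$ and $4$,
with squared norms $\frac95$ and $\frac65$. Its overlap with a rotated copy is
$\sum_{a,b}D(A)_{ab}^4$, so
\be
V(A)=\frac56\Big(3-\sum_{a,b}D(A)_{ab}^4\Big)\,. \label{V4}
\ee
This vanishes only on the cubic group, so $K=K_0$. Cubic symmetry with respect
to the space--fixed axes was imposed in \cite{MM}. By Section 6, at large $J$
it follows from optimality.

To make $\gamma$ explicit, put $q_4=n_1^2n_2^2+n_2^2n_3^2+n_3^2n_1^2$,
$q_6=n_1^2n_2^2n_3^2$ and $T=\tan^2\frac t2$. Substituting Rodrigues' formula
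for $D(A)$ in (\ref{V4}) gives
\be
|h|^2=\cos^6\tfrac t2\,\Big(1+(7q_4-2)T+(1-42q_6)T^2
+(q_4-4q_4^2+6q_6)T^3\Big)\,. \label{cubic}
\ee
Factorize the bracket as $\prod_{i=1}^3(1+\beta_iT)$. Then
$h=\prod_i\frac12\big(1+z+\sqrt{\beta_i}\,(1-z)\big)$, where the square roots
have positive real part. By (\ref{hprime}),
\be
\gamma=\frac32-\frac12\int
\big(\sqrt{\beta_1}+\sqrt{\beta_2}+\sqrt{\beta_3}\,\big)\,d\n\,. \label{g4}
\ee
By Jensen's inequality, averaging $|h|^2$ over $\n$ inside the logarithm in
(\ref{gn}) gives a lower bound on $\gamma$. The averages of $q_4$, $q_6$ and
$q_4^2$ are $\frac15$, $\frac1{105}$ and $\frac1{21}$, so the bracket becomes
$1-\frac35T+\frac35T^2+\frac1{15}T^3$. For this cubic
$\sum\sqrt{\beta_i}\cong1.284$. Hence
\be
\eta_J=1-\frac{10\pi^2}{3\,(J+\frac32+\gamma)^2}+o(J^{-3})\,,\qquad
0.85<\gamma\le1.5\,. \label{law4}
\ee

At small $J$ we can find exactly the best state with cubic symmetry on both
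sides. For $j<12$ there is one cubically invariant unit vector $v_j$ when
$j=0,4,6,8,9,10$, and none otherwise. Put $\phi_j(A)=\la v_j,D^j(A)v_j\ra$, so
that $V=1-\phi_4$. Let $c_{jk}$ be the squared norm of the spin $k$ part of
$v_4\otimes v_j$. For $j,k<12$,
\be
\int\phi_4\,\phi_j\,\phi_k\,dA=\frac{c_{jk}}{2k+1}=\frac{c_{kj}}{2j+1}\,.
\label{recip}
\ee

Cubically invariant tensors of rank at most three are isotropic. In the state
$v_j$ we therefore have $\la J_a\ra=0$,
$\la J_aJ_b\ra=\frac13j(j+1)\delta_{ab}$ and
$\la J_aJ_bJ_c\ra=\frac i6j(j+1)\epsilon_{abc}$. On the spin $k$ part of the
product, the operator $2\sum_aJ_a\otimes J_a$ has the value
$X_k=k(k+1)-j(j+1)-20$. Its first moments give four sum rules,
\be
\sum_kc_{jk}=1\,,\quad\sum_kc_{jk}X_k=0\,,\quad
\sum_kc_{jk}X_k^2=-\sum_kc_{jk}X_k^3=\tfrac{80}3j(j+1)\,.
\ee
For $j=4$ the spins that occur are $k=0,4,6,8$. For $j=6$ they are
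$4,6,8,9,10$, and for $j=8$ they are $4,6,8,9,10,12$. Taking these cases in
turn and using (\ref{recip}), we have four unknowns each time, and find
\begin{align}
(c_{40},c_{44},c_{46},c_{48})
&=\big(\tfrac19,\tfrac{98}{429},\tfrac{40}{99},\tfrac{10}{39}\big)\,,
\nonumber\\
(c_{64},c_{66},c_{68},c_{69},c_{6,10})
&=\big(\tfrac{40}{143},\tfrac{147}{748},\tfrac{196}{2223},\tfrac{11}{36},
\tfrac{42}{323}\big)\,,\\
(c_{84},c_{86},c_{88})
&=\big(\tfrac{30}{221},\tfrac{196}{2907},\tfrac{1372}{6669}\big)\,.\nonumber
\end{align}
In the orthonormal basis $\sqrt{2j+1}\,\phi_j$, $j=0,4,6,8$, the retained
fraction is thus the expectation value of
\be
\renewcommand{\arraystretch}{1.4}
M=\begin{pmatrix}
0&\frac13&0&0\\
\frac13&\frac{98}{429}&\frac{40}{33\sqrt{13}}&\frac{10}{13\sqrt{17}}\\
0&\frac{40}{33\sqrt{13}}&\frac{147}{748}&\frac{196}{171\sqrt{221}}\\
0&\frac{10}{13\sqrt{17}}&\frac{196}{171\sqrt{221}}&\frac{1372}{6669}
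\end{pmatrix}.
\ee
The symmetric optima for $J=4,6,8$ are the largest eigenvalues of the leading
blocks of sizes $2,3,4$, namely
\be
\frac{49+\sqrt{22850}}{429}\cong0.467\,,\qquad0.649\,,\qquad0.715\,.
\label{values}
\ee
The first is the exact form of the value found numerically in \cite{MM}.

For comparison, (\ref{law4}) without its remainder gives between $0.69$ and
$0.73$ at $J=8$, whereas the leading term $1-10\pi^2/3J^2$ gives $0.49$. This
is only an illustration. At $J=4$ and $6$ the asymptotic formula lies
appreciably below the values (\ref{values}).

The improvement need not cost energy. At isospin zero the rotational energy is
proportional to $\la\Jv^2\ra$, which is about $13$ for the state of \cite{MM}.
The unnormalized state
\be
\Psi=1+3\phi_4+\tfrac43\phi_6+\tfrac12\phi_8
\ee
has spin weights in the ratio $1:1:\frac{16}{117}:\frac1{68}$, so
$\la\Jv^2\ra\cong12.46$. From the matrix $M$ we find $\eta(\Psi)\cong0.570$.

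\section{Conclusions}

We have found the optimal angular localization of a Skyrmion with discrete
symmetry through order $J^{-3}$, with matching upper and lower bounds. To this
order the different minima of $V$ do not interact, and the answer is the same
for every isospin and every choice of FR signs. The large--angle structure of
the density enters only by moving the effective cutoff through the distance
$\gamma$. The proof does not use the Skyrme field equation, so it applies to
any rigid nucleus or molecule with a finite symmetry group.

Some questions remain. We have no explicit bound on the remainder in
(\ref{main}), or on the value of $J$ beyond which the optimum is unique. The
numbers (\ref{values}) have been shown to be optimal only among states with
cubic symmetry on both sides. The toroidal $B=2$ Skyrmion lies outside our
assumptions; at isospin zero it is a linear rotor, as in \cite{Sugny}.

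Lastly, (\ref{main}) is a statement about rigid body quantization. A real
Skyrmion deforms at high spin, so the low spin states of Section 8 are the
ones most likely to be useful in describing $B=4$ clusters inside larger
nuclei.

\end{document}
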